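\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{ass}{Assumption}[section]
\newtheorem{example}{Example}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}
\def\RR{\mathbb R}\def\PP{\mathbb P}\def\EE{\mathbb E}
\def\VV{\mathbb V}\def\DD{\mathbb D}
\def\cX{\mathcal X}\def\cK{\mathcal K}\def\cF{\mathcal F}\def\cM{\mathcal M}
\def\eps{\varepsilon}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{Large deviations and generic zero-noise limits of periodically forced dissipative systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{130mm}
{\bf Abstract:}
Kolmogorov asked whether the invariant measures of a randomly perturbed dynamical system converge as the noise vanishes. We prove that they do for $C^1$-generic periodically forced planar systems with negative divergence. The noise may be nondegenerate, or it may act only on the velocity of an oscillator. We assume neither hyperbolicity nor finiteness of the set of equivalent classes. The limit is ergodic and stable under changes of the drift. It is carried by an attracting periodic orbit or is isomorphic to an odometer. In the first part we prove a large deviation principle for the invariant measures of every system in this class, and show that the noise generically selects one quasi-attractor. In the second part we show that the quasi-attractors of a generic system are uniquely ergodic. The applications concern perturbations of the forced Duffing equation and of a forced diode circuit.

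\vspace{3mm}{\bf Keywords:} zero-noise limit; invariant measure; large deviations; degenerate noise; quasi-attractor; forced oscillator.

\vspace{3mm}{\bf AMS Subject Classification:} 60F10; 60H10; 37A50; 37C20; 37C70; 37E30.
\end{minipage}
\end{center}

\section{Introduction}
Let $b(t,x)$ be a planar vector field of period one in $t$. We compare the system
\begin{equation}\label{ode}
dX(t)=b(t,X(t))\,dt
\end{equation}
with the diffusion
\begin{equation}\label{sde}
dX^\eps(t)=b(t,X^\eps(t))\,dt+\sqrt\eps\,\sigma(t,X^\eps(t))\,dB(t),
\end{equation}
where $B$ is a Brownian motion and $\sigma$ also has period one. The main example is the forced damped oscillator
\[
\ddot x=F(t,x,\dot x)+\sqrt\eps\,\sigma_0(t,x,\dot x)\dot B,\qquad \partial F/\partial\dot x<0 .
\]
Let $\mu^\eps$ be a stationary law of the Markov chain $X^\eps(n)$. The period map of \eqref{ode} may have horseshoes, and hence uncountably many ergodic measures. Kolmogorov's problem \cite{Si} asks whether $\mu^\eps$ converges as $\eps\to0$, and to which measure.

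For dissipative systems, the general answers in the literature rest on one of two conditions.

\smallskip\noindent
$({\bf A}_1)$. All limit sets lie in finitely many equivalent classes of the quasipotential.

\noindent
$({\bf A}_2)$. The attractor is uniformly hyperbolic, or has a prescribed nonuniformly hyperbolic structure.
\smallskip

Under $({\bf A}_1)$, Freidlin and Wentzell \cite{FW} determine the classes that can carry the limit; see \cite{GH} for a recent weak KAM treatment. Jiang, Wang, Zhai and Zhang \cite{JWZZ}, whose paper is our starting point, extend this to unbounded coefficients. They also treat the autonomous van der Pol equation and a diode circuit, where the noise is degenerate, by using the known phase portraits. Under $({\bf A}_2)$, convergence was proved by Kifer \cite{Ki} and Young \cite{Yo}, and for H\'enon-like attractors with bounded noise by Benedicks and Viana \cite{BV}. Without these conditions there are restrictions on the supports of limiting measures \cite{HJLY,XCJ}, but these do not give convergence in general. Conservative systems are studied in \cite{QSY}.

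Neither condition is easy to check for a forced oscillator. In the $C^2$ topology, maps with infinitely many sinks are locally generic \cite{Ne}. In the $C^1$ topology, density of hyperbolicity on surfaces was conjectured by Smale. That conjecture would lead to a result like ours, but we do not use it. The contributions of this paper are the following.

$\bullet$ \emph{Generic existence of the zero-noise limit} (Theorem \ref{main}). Fix the noise coefficient. For a $C^1$-residual set of drifts with negative divergence, $\mu^\eps$ converges to an ergodic measure, which is periodic or isomorphic to an odometer. The same holds within the class of second-order equations, with noise in the velocity only.

$\bullet$ \emph{Selection of one class without $({\bf A}_1)$} (Theorems \ref{ldp} and \ref{select}). For every such drift the measures $\mu^\eps$ satisfy a large deviation principle (LDP). A flux balance characterizes the rate function, and generically its zero set is a single quasi-attractor.

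$\bullet$ \emph{Unique ergodicity of generic quasi-attractors} (Theorem \ref{det}). Those containing a periodic point are covered by a theorem of Potrie \cite{Po}. The difficulty lies in the aperiodic ones, because Pesin theory is not available for $C^1$ maps \cite{BCS}. We work first with a dense set of $C^{1+\alpha}$ maps, constructed by a random perturbation. For them, almost every nontrivial recurrent continuum crosses the stable manifold of a saddle or meets the basin of a sink. This property survives $C^1$ perturbations.

Genericity is meant in the sense of Baire and in the $C^1$ topology. We do not settle convergence for each individual equation, in smoother topologies, or in higher dimensions.

Section 2 contains the probabilistic part. Section 3 states the main theorem and proves its deterministic part. Section 4 gives applications.

\section{Large deviations of invariant measures}
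\subsection{The main results on large deviations}
Let $M=(\RR/\mathbb Z)\times\RR^2$. The symbols $\nabla$ and ${\rm div}$ refer to $x$, and $\sigma^*$ is the transpose of $\sigma$. We fix a smooth $\sigma$ and work in either of two cases.

\smallskip\noindent
{\bf (N)} $\sigma(t,x)$ is an invertible $2\times2$ matrix.

\noindent
{\bf (O)} $\sigma=(0,\sigma_0)^*$ with $\sigma_0$ nowhere zero, and all drifts have the form $b=(x_2,F(t,x))^*$.

\begin{ass}\label{ass}
We are given a smooth drift $b_0$ with ${\rm div}\,b_0<0$, a smooth function $H:M\to[0,\infty)$ tending to infinity with $|x|$, and constants $c_0,\gamma,H_0>0$ such that
\begin{equation}\label{lya}
\partial_tH+\langle b_0,\nabla H\rangle+c_0|\sigma^*\nabla H|^2+c_0|{\rm Trace}(\sigma^*\nabla^2H\sigma)|\le-\gamma\quad\text{on }\{H\ge H_0\}.
\end{equation}
\end{ass}

The level $H_0$ may be as large as we wish. Let $\cX$ be the set of $C^1$ drifts $b$ with ${\rm div}\,b<0$ that equal $b_0$ on $\{H\ge H_0\}$. With the $C^1$ topology it is an open subset of a separable affine Banach space, and smooth drifts are dense in it.

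For $b\in\cX$, let $f=f_b$ be the period map and let $\mu_b^\eps$ be any stationary law of $X^\eps(n)$. Such laws exist for small $\eps$, by \eqref{drift} below. Every orbit of $f$ enters $N=\{x:H(0,x)\le H_0\}$, and $f(N)\subset{\rm int}\,N$. The global attractor
\[
A=\bigcap_{n\ge0}f^n(N)
\]
is the set of points with bounded backward orbit. It has zero area, because $0<\det Df<1$.

A path with $\dot\varphi=b+\sigma u$ has action $I(\varphi)=\frac12\int|u|^2dt$. Let $c(x,y)$ be the infimum of the action over paths from $x$ at time $0$ to $y$ at time $1$. The quasipotential $\VV(x,y)$ is the infimum of the cost $\sum c(x_j,x_{j+1})$ over chains $x=x_0,\dots,x_n=y$ with $n\ge1$. Put
\[
\cK=\{x:\VV(x,x)=0\},\qquad \cF_W(G,G')=\min_{x\in G,\,y\in G'}\big(W(x)+\VV(x,y)\big).
\]

\begin{definition}
A continuous function $W:\RR^2\to\RR$ with minimum $0$ is \emph{balanced} if
\begin{equation}\label{rep}
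W(y)=\min_{x\in\cK}\big(W(x)+\VV(x,y)\big),\qquad y\in\RR^2,
\end{equation}
and if, for every partition of $\cK$ into two nonempty compact sets $G,G'$,
\begin{equation}\label{bal}
\cF_W(G,G')=\cF_W(G',G).
\end{equation}
\end{definition}

\begin{thm}\label{ldp}
Under Assumption {\rm\ref{ass}}, each $b\in\cX$ has exactly one balanced function $W_b$. If $b_n\to b$ in $\cX$ and $\eps_n\to0$, then $\mu_{b_n}^{\eps_n}$ satisfies the LDP with speed $1/\eps_n$ and good rate function $W_b$. The set $Z_b=\{W_b=0\}$ is compact and $f_b$-invariant, and depends upper semicontinuously on $b$.
\end{thm}

\begin{definition}
A \emph{trapping region} is a bounded open set $U$ with $f(\overline U)\subset U$. A nonempty compact invariant set is a \emph{quasi-attractor} if it is the intersection of all trapping regions that meet it.
\end{definition}

A quasi-attractor is a Lyapunov stable chain recurrence class. Indeed, for small $\delta$, the endpoints of the $\delta$-pseudo-orbits starting at one of its points form a trapping region that meets it.

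\begin{thm}\label{select}
Under Assumption {\rm\ref{ass}}, $Z_b$ is a quasi-attractor for all $b$ in a residual subset of $\cX$.
\end{thm}

\begin{rmk}
Condition \eqref{bal} replaces the sums over graphs in \cite[Chapter 6]{FW}. It is analogous to max-balancing of finite graphs \cite{SS}. The use of a quadratic bound to obtain a Sard property, in Step 3 below, follows an idea of Fathi, Figalli and Rifford \cite{FFR}.
\end{rmk}

\subsection{Proof of Theorem \ref{ldp}}
\begin{lem}\label{basic}
{\rm(i)} Along a path, $c_0\max(H,H_0)$ increases by at most the action.

{\rm(ii)} The functions $c$ and $\VV$ are finite and continuous, and $c(x,y)=0$ exactly when $y=f(x)$.

{\rm(iii)} The set $\cK$ is a compact subset of $A$ containing all $\omega$-limit points of $f$, and $\VV(x,y)\le C|x-y|^2$ for $x,y\in\cK$.

{\rm(iv)} If a compact set $Q$ misses $\cK$, the least cost of a chain of length $n$ in $Q$ tends to infinity with $n$.
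\end{lem}
\begin{proof}
On $\{H\ge H_0\}$ the derivative of $c_0H$ along the path is at most $c_0|\sigma^*\nabla H||u|-c_0^2|\sigma^*\nabla H|^2\le|u|^2/4$. This proves (i). In particular, paths with bounded starting point and bounded action stay in a compact set.

To move an endpoint of such a path by a distance $r$, modify the path on its first or last unit time interval. In case (N) add an affine function. In case (O) add a cubic polynomial to the position, and its derivative to the velocity. The control changes by $O(r)(1+|u|)$, so $\sqrt I$ changes by $O(r)$. This gives finiteness and continuity in (ii). The last claim in (ii) follows from Gronwall's inequality.

A point of $\cK$ lies on arbitrarily long loops of arbitrarily small cost. By (i) and (ii) its backward orbit is bounded, so it lies in $A$. Moving the endpoint of these loops gives the quadratic bound. The rest of (iii) follows from continuity of $\VV$.

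Finally, there is $a>0$ such that $\VV(x,y)\ge a$ for all sufficiently close $x,y\in Q$. By the pigeonhole principle, every block of some fixed length in a chain in $Q$ costs at least $a$. This proves (iv).
\end{proof}

\begin{proof}[Proof of Theorem \ref{ldp}]
\emph{Step 1: subsequential limits.} Put $Y=e^{c_0H/\eps}$. For small $\eps$, \eqref{lya} gives $\mathcal L^\eps Y\le-Y+e^{C/\eps}$ for the space-time generator, locally uniformly in $b$. Hence
\begin{equation}\label{drift}
\EE_xY(1,X^\eps(1))\le e^{-1}Y(0,x)+e^{C/\eps},\qquad \int Y(0,x)\,\mu_b^\eps(dx)\le2e^{C/\eps}.
\end{equation}
The measures $\mu_{b_n}^{\eps_n}$ are therefore exponentially tight. Every subsequence has a further subsequence that satisfies an LDP with some good rate function $W$ \cite[Lemma 4.1.23]{DZ}. We work along it.

If $x_n\to x$, the time-one laws started at $x_n$ satisfy the LDP with rate $c(x,\cdot)$. For the fixed drift $b$, cut off outside a large ball, this is the classical sample path LDP, with time as an extra coordinate (\cite[Section 5.6]{DZ} or \cite[Theorem 2.1]{JWZZ}). The inequality for $\mathcal L^\eps Y$ and optional stopping remove the cutoff. Replacing $b$ by $b_n$ introduces a Girsanov density whose moments of each fixed order, positive or negative, are $e^{o(1/\eps_n)}$. By H\"older's inequality the rate is unchanged.

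It follows that the stationary chain $(X_0,\dots,X_k)$ satisfies the LDP with rate $W(x_0)+\sum c(x_j,x_{j+1})$. By stationarity,
\begin{equation}\label{one}
W(y)=\min_x\big(W(x)+c(x,y)\big).
\end{equation}
Starting at $y$, choose minimizing predecessors repeatedly. They stay in $\{W\le W(y)\}$ and their total cost is at most $W(y)$. By Lemma \ref{basic}(iv) they accumulate at a point of $\cK$. This proves \eqref{rep} and the continuity of $W$.

\emph{Step 2: balance.} Take disjoint compact neighborhoods $U,U'$ of $G,G'$. Let $q$ be the probability that $X_0\in U$ and the next visit to $U\cup U'$ is in $U'$. Define $q'$ symmetrically. The two kinds of transition alternate, so stationarity gives $q=q'$.

For every $k$ we have $kq\ge\PP(X_0\in U,X_k\in U')$. Hence $\liminf\eps_n\log q\ge-\cF_W(G,G')$. On the other hand,
\[
q'\le\sum_{j=1}^k\PP(X_0\in U',X_j\in U)+\PP(X_0\in U',\ X_1,\dots,X_k\notin U\cup U').
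\]
By Lemma \ref{basic}(i) and (iv), the exponential decay rate of the last term tends to infinity with $k$. Thus $\limsup\eps_n\log q'\le-\cF_W(U',U)$. Shrinking $U,U'$ and using symmetry gives \eqref{bal}.

\emph{Step 3: uniqueness.} Let $W,W'$ be balanced. By \eqref{rep} and Lemma \ref{basic}(iii), both satisfy
\begin{equation}\label{quad}
|W(x)-W(y)|\le C|x-y|^2,\qquad x,y\in\cK .
\end{equation}
The set $\cK$ can be covered by squares of arbitrarily small total area. So any function satisfying \eqref{quad} maps $\cK$ onto a compact set of measure zero.

Suppose $\Delta=W-W'$ is not constant on $\cK$. Choose $a\notin\Delta(\cK)$ between its extreme values, and split $\cK$ into $G=\{\Delta<a\}$ and $G'=\{\Delta>a\}$. Then
\[
\cF_W(G,G')<a+\cF_{W'}(G,G')=a+\cF_{W'}(G',G)<\cF_W(G',G),
\]
contrary to \eqref{bal}. So $\Delta$ is constant on $\cK$, and by \eqref{rep} everywhere. Both minima are zero, so $W=W'$. The LDP therefore holds along the whole sequence.

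Invariance of $Z_b$ follows from \eqref{one}. Let $b_n\to b$ and $Z_{b_n}\ni z_n\to z$. By the LDP for $b_n$, there is $\eps_n<1/n$ with $\mu_{b_n}^{\eps_n}(B(z_n,1/n))\ge e^{-1/(n\eps_n)}$. The upper bound for this sequence gives $W_b(z)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{select}}
The continuity points of the upper semicontinuous map $b\mapsto Z_b$ form a residual set. Let $b$ be one of them, write $W=W_b$, and let $U$ be a trapping region meeting $Z_b$. It suffices to find, for arbitrarily small $s>0$, a trapping region $T$ with
\begin{equation}\label{goal}
Z_b\subset T\subset U\cap\{W<s\}.
\end{equation}
We construct $T$ around one zero of $W$. We then change the drift slightly so that all zeros of the new rate function lie in $T$.

\emph{Step 1: a well.} Taking an $\omega$-limit point, we find $z\in Z_b\cap\cK\cap U$. Choose $s\notin W(\cK)$ smaller than the least cost of a chain from $\overline U$ to $\RR^2\setminus U$. Put $\ell(x,y)=W(x)+\VV(x,y)$, and note that $\ell(x,y)\ge\max(W(x),W(y))$. On the compact set $\cK\cap\{W<s\}$, consider the equivalence relation generated by $\ell(x,y)<s$. Its classes are relatively open, hence compact and finite in number.

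Let $E$ be the class of $z$. No point of $\cK$ lies on $\partial U$, and \eqref{bal} applied to $\cK\cap U$ shows that $E\subset U$. Also
\begin{equation}\label{out}
\ell(x,y)\ge s\quad\text{and}\quad\ell(y,x)\ge s\qquad(x\in E,\ y\in\cK\setminus E).
\end{equation}
By compactness there is $s'\in(\max_EW,s)$ such that $E$ is still one class for the relation generated by $\ell<s'$. Fix $s''\in(s',s)$.

For $(t,y)\in M$, let $w(t,y)$ be the infimum of $W(x)+I(\varphi)$ over paths from some $x\in E$ at time $0$ to $y$ at a time $\ge1$ congruent to $t$. We may prefix cheap loops, change the final time slightly and correct the endpoint as in Lemma \ref{basic}. Hence $w$ is continuous. It has compact sublevel sets, and along a path it increases by at most the action.

By \eqref{out}, a solution of \eqref{ode} starting in $\{w\le s''\}$ accumulates at integer times only on $E$. It therefore enters $\{w<s'\}$. For small $s$ the shell $S=\{s'\le w\le s''\}$ lies in $\{H<H_0\}$, since leaving the latter set from $A$ has positive cost.

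\emph{Step 2: deepening the well.} Average $w$ along the forward flow on $M$ with weight $\tau^{-1}e^{-t/\tau}$. The average $w_\tau$ tends to $w$ uniformly on $S$ as $\tau\to0$. Its derivative along the flow is $(w_\tau-w)/\tau$, which is negative on $S$. Mollification gives a smooth $\tilde w$, as close to $w$ as we wish on $S$, with negative derivative along the flow there.

Choose a smooth nondecreasing $\chi$ that passes from $0$ to $1$ in the middle third of $[s',s'']$, with $\chi'>0$ where $\chi=1/2$. Put $\Phi=\chi(\tilde w)$ on $S$, $\Phi=0$ on $\{w<s'\}$, and $\Phi=1$ on $\{w>s''\}$. Then $\Phi$ is smooth and $\partial_t\Phi+\langle b,\nabla\Phi\rangle\le0$. For small $\theta>0$ define
\[
b_\theta=b-\theta\sigma\sigma^*\nabla\Phi\in\cX,\qquad T=\{y:\Phi(0,y)<1/2\}.
\]
The set $T$ is trapping for both drifts, and $E\subset T\subset U\cap\{W<s\}$. The function $\tilde w$ still decreases on $S$ under $b_\theta$, so the $b_\theta$-orbits starting in $S$ also accumulate on $E$.

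A path with control $u$ for $b$ has control $u+\theta\sigma^*\nabla\Phi$ for $b_\theta$. Expanding the square, we get
\begin{equation}\label{gain}
I_\theta(\varphi)\ge I(\varphi)+\theta\int\langle\dot\varphi-b,\nabla\Phi\rangle dt\ge I(\varphi)+\theta\big(\Phi(\text{end})-\Phi(\text{start})\big).
\end{equation}
Sufficiently cheap loops at a point of $\cK$ miss $S$, by $\max_EW<s'$ and \eqref{out}. Together with \eqref{gain}, this shows that $b$ and $b_\theta$ have the same set $\cK$.

\emph{Step 3: comparison.} Write $\cF,\cF_\theta$ for the fluxes of the two systems. On $\cK$ put $\Delta=W_{b_\theta}-W-\theta\mathbf 1_{\cK\setminus E}$. As before, $\Delta(\cK)$ has measure zero. By \eqref{gain},
\begin{equation}\label{comp}
W_{b_\theta}(x)+\VV_\theta(x,y)\ge\Delta(x)+\ell(x,y)+\theta\mathbf 1_{\cK\setminus E}(y),\qquad x,y\in\cK .
\end{equation}
Let $d=\min_E\Delta$.

First, $\Delta\ge d$ on $\cK$. Otherwise choose $a\notin\Delta(\cK)$ with $\min\Delta<a<d$, and let $G=\{\Delta<a\}$ and $G'=\cK\setminus G\supset E$. A path from $G$ to $G'$ either misses $S$ or can be continued, from its first visit to $S$, by a free $b_\theta$-orbit tending to $E$. With \eqref{comp} this gives
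\[
\cF_\theta(G,G')<a+\theta+\cF(G,G')=a+\theta+\cF(G',G)<\cF_\theta(G',G),
\]
contrary to \eqref{bal}.

Second, $\Delta=d$ on $E$. Otherwise choose $a\notin\Delta(\cK)$ with $d<a<\min(\max_E\Delta,\,d+s-s')$. Let $G=E\cap\{\Delta<a\}$ and $G'=\cK\setminus G$. By the choice of $s'$, the number $m=\cF(G,G')=\cF(G',G)$ is less than $s'$. Nearly optimal paths from $G$ stay in $\{w<s'\}$, so $\cF_\theta(G,G')<a+m$. For $y\in G$, the right side of \eqref{comp} exceeds $a+m$ if $x\in E\setminus G$. It is at least $d+s>a+m$ if $x\notin E$. This again contradicts \eqref{bal}.

Thus $W_{b_\theta}(z)=d$, while $W_{b_\theta}\ge d+\theta$ on $\cK\setminus E$. By \eqref{rep}, every point of $Z_{b_\theta}$ is reached from $E$ at zero cost, so $Z_{b_\theta}\subset T$. Letting $\theta\to0$ gives $Z_b\subset\overline T$. Hence $Z_b=f(Z_b)\subset T$, which is \eqref{goal}.\qed

\section{The existence of the limiting measure}
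\subsection{The main result}
An \emph{odometer} is the map $x\mapsto x+1$ on an infinite inverse limit of finite cyclic groups. Haar measure is its only invariant probability measure.

\begin{thm}\label{main}
Suppose that Assumption {\rm\ref{ass}} holds, in case {\rm(N)} or {\rm(O)}. For every $b$ in a residual subset of $\cX$, the set $Z_b$ carries exactly one $f_b$-invariant probability measure $\mu_b$, and
\[
\mu_{b'}^\eps\longrightarrow\mu_b\quad\text{weakly as }\eps\to0\text{ and }b'\to b\text{ in }\cX .
\]
In particular $\mu_b^\eps\to\mu_b$. Either $Z_b$ is a hyperbolic attracting periodic orbit, or $(f_b,\mu_b)$ is measurably isomorphic to an odometer.
\end{thm}

The deterministic ingredient is the following. We call a hyperbolic attracting periodic orbit a \emph{sink}.

\begin{thm}\label{det}
For $b$ in a residual subset of $\cX$, every quasi-attractor of $f_b$ is a sink, or is uniquely ergodic and measurably isomorphic to an odometer.
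\end{thm}

\begin{proof}[Proof of Theorem \ref{main}]
Take $b$ as in Theorems \ref{select} and \ref{det}, and let $b_n\to b$ and $\eps_n\to0$. By Theorem \ref{ldp}, the measures $\mu_{b_n}^{\eps_n}$ are tight and their limit points are carried by $Z_b$. These limit points are $f_b$-invariant, since the time-one transition laws converge to $\delta_{f_b(x)}$ locally uniformly in $x$. The quasi-attractor $Z_b$ has only one invariant measure.
\end{proof}

\begin{rmk}
Convergence at every other phase $t$ follows by transport along \eqref{ode}. The proof does not decide whether the odometer case occurs.
\end{rmk}

It suffices to prove Theorem \ref{det} near each smooth drift. Let $f_0$ be its period map, and let $\DD$ be a closed round disc containing $f_0^{-1}(N)$ in its interior. Let $\cM$ be a small open $C^1$ ball around $f_0$ among the diffeomorphisms of $\RR^2$ that equal $f_0$ outside $\DD$. There are $L\ge\kappa>0$ such that every $f\in\cM$ satisfies
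\[
0<\det Df\le e^{-\kappa},\qquad\|Df\|\le e^L,\qquad\|D(f^{-1})\|\le e^L\qquad\text{on }\DD .
\]
The attractor $A=A_f$ is still the set of points with bounded backward orbit. It has zero area and is upper semicontinuous in $f$. Moreover,
\begin{equation}\label{full}
\text{no compact subset of $A$ separates the plane.}
\end{equation}
Indeed, all preimages of a bounded complementary component would lie in $\DD$, while their areas would tend to infinity.

We use standard Pesin theory for $C^{1+\alpha}$ maps \cite{BP}. A nonatomic ergodic measure has Lyapunov exponents $\lambda^-<0\le\lambda^+$, with $\lambda^-+\lambda^+\le-\kappa$. Almost every point has a local stable curve $W^s_{loc}(x)$, contracted at every exponential rate less than $|\lambda^-|$. These curves vary continuously in the $C^1$ topology on compact sets of almost full measure, called Pesin blocks. If $\lambda^+>0$, there are also transverse local unstable curves. Each such curve has measure zero.

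\subsection{Stable curves leave the attractor}
Put $\beta=\kappa/(100L)$ and $\alpha=\beta/2$. Let $\cM^\alpha$ be the set of maps in $\cM$ that are $C^{1+\alpha}$ limits of smooth maps. It is a Baire space in the $C^{1+\alpha}$ topology. Properties (ii) and (iii) below are a form of the mild dissipation introduced by Crovisier and Pujals \cite{CP}; see also \cite{CPT}.

\begin{lem}\label{mild}
A generic $f\in\cM^\alpha$ has the following properties.

{\rm(i)} All periodic points are hyperbolic, and their stable and unstable manifolds meet transversally.

{\rm(ii)} Each stable branch of each saddle contains a point outside $A$.

{\rm(iii)} For each nonatomic ergodic measure $\nu$ and $\nu$-almost every $x$, no nontrivial arc of $W^s_{loc}(x)$ containing $x$ lies in $A$.

In particular, such maps are $C^1$-dense in $\cM$.
\end{lem}

\begin{proof}
Part (i) is the Kupka--Smale theorem. We write $|\cdot|$ also for area.

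{\bf Proof of (ii).} For a given branch the condition is open, and there are finitely many branches of each period. So it suffices to obtain it for one branch by perturbing a smooth $f$. Take a nonperiodic point $z\in A$ on the branch, and let $B=B(z,\rho)$. The forward orbit of $z$ stays away from $z$. Hence $f^n(B)\cap B=\emptyset$ for $1\le n\le\log(1/\rho)/(2L)$, if $\rho$ is small. The set $B\cap\bigcup_{n\ge1}f^n(B)$ thus has area $O(\rho^{2+\kappa/(2L)})$. Choose $y$ outside this set and outside $A$, with $|y-z|=O(\rho^{1+\kappa/(4L)})$.

There is a diffeomorphism $h$ supported in $B$ with $h(y)=z$ and $\|h-{\rm id}\|_{C^{1+\alpha}}=O(\rho^{\kappa/(4L)-\alpha})$. For $g=h\circ f$, the point $z$ keeps its forward orbit and stays on the same branch. Its backward orbit is now the backward $f$-orbit of $y$, which is unbounded.

{\bf Proof of (iii) when $\lambda^+>0$.} Local unstable curves lie in $A$. Suppose (iii) fails. Then a Pesin block contains a set of positive measure whose points have stable arcs of a fixed length in $A$, all pointing to the same side, say upwards. We may take its diameter much smaller than this length. Since each curve is null, we can pick two of its points on different stable curves, and two different unstable curves passing above both. These four arcs contain a Jordan curve in $A$, contrary to \eqref{full}.

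{\bf Proof of (iii) when $\lambda^+=0$.} Put $K=(4\kappa+6L)/\kappa^2$ and $\eta=\beta/(20K)$. For $k\ge1$ fix $n_0=n_0(k)$ with $4k\sum_{n>n_0}e^{-\kappa n/2}\le1/8$. Let $\mathcal B_{k,l}$ be the set of maps $g$ for which there are a continuum $I\subset A_g$ with $\diam I\ge1/l$ and a point $x\in I$ such that, for all $n,j\ge0$,
\begin{gather}
\|Dg^n(g^jx)\|\le ke^{\eta(n+j)},\qquad\|Dg^n(x)\|\ge k^{-1}e^{-\eta n},\label{b1}\\
|g^ny-g^nx|\le ke^{-\kappa n/2}|y-x|\quad(y\in I),\label{b2}\\
|g^nx-x|\ge1/l\quad\text{if }1\le n\le n_0.\label{b3}
\end{gather}
These sets are closed. By the theorems of Oseledets and Pesin, a map for which (iii) fails with $\lambda^+=0$ belongs to one of them. It remains to approximate any smooth $f$ by maps outside a given $\mathcal B_{k,l}$.

We shall push the map randomly in many small discs. The discs are chosen so sparsely that a push is likely to move a given point off the attractor. For small $\rho$ put
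\begin{gather*}
\delta=\rho^{1+\beta},\quad s=\rho^{3/5},\quad\tau=\tfrac12\rho^{2\beta},\quad\Theta=\rho^{-\beta/10},\\
n_1=\lceil3\kappa^{-1}\log(1/\rho)\rceil,\quad n_2=\lceil K\log(1/\rho)\rceil,\quad r=\rho e^{-Ln_1}.
\end{gather*}
Then $e^{-\kappa n_2/2}=O(\rho r)$. Constants may depend on $f,k,l$.

\emph{Step 1: choice of the discs.} Let $z_i$ be the points of $\rho\mathbb Z^2$ with $B_i=B(z_i,6\rho)\subset N$. Set
\[
a_{ij}=\rho^{-2}\sum_{n=1}^{n_1}|B_i\cap f^n(B_j)|,\qquad\hat a_{ij}=a_{ij}+\mathbf 1_{\{B_i\cap B_j\ne\emptyset\}}.
\]
The discs have bounded overlap, so all row and column sums of $\hat a$ are $O(n_1)$. Let $\xi_i$ be independent Bernoulli variables of mean $p=\rho^{3\beta}$. Call $i$ \emph{kept} if $\xi_i=1$ and $\sum_{j\ne i}\hat a_{ij}\xi_j\le\tau$. Kept discs are pairwise disjoint.

For a set $J$ of indices, the number of kept $i\in J$ is at least
\[
S_J=\sum_{i\in J}\xi_i\Big(1-\tau^{-1}\sum_{j\ne i}\hat a_{ij}\xi_j\Big),\qquad\text{and}\quad\EE S_J\ge\tfrac34p\,\#J.
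\]
Changing $\xi_j$ changes $S_J$ by at most some $c_j$, where $\max c_j\le Cn_1/\tau$ and $\sum c_j\le Cn_1\#J/\tau$. The bounded differences inequality gives
\[
\PP\big(S_J<\tfrac12p\,\#J\big)\le\exp\big(-c\rho^{10\beta}\#J/n_1^2\big).
\]
Given a segment of length $\rho^{2/3}$ in $f(N)$, round its endpoints to the lattice, and let $J$ index the lattice points within $\rho$ of the new segment. These points are within $2\rho$ of the original one. There are $O(\rho^{-4})$ such sets $J$, each with $\#J\ge c\rho^{-1/3}$. Since $\beta\le1/100$, we can fix the $\xi_i$ so that each of these sets contains at least $\rho^{-1/4}$ kept indices.

\emph{Step 2: the random map.} For kept $i$, let the $\omega_i$ be independent and uniform in $B(0,\delta)$. Fix a smooth $\chi:\RR^2\to[0,1]$, equal to $1$ on $\overline B(0,4)$ and supported in $B(0,5)$. Define
\[
h^{-1}(y)=y+\sum_{i\text{ kept}}\chi\big((y-z_i)/\rho\big)\omega_i,\qquad g=h\circ f.
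\]
Then $|g-f|\le\delta$, $\|Dg-Df\|=O(\rho^\beta)$ and $\|g-f\|_{C^{1+\alpha}}=O(\rho^{\beta/2})$.

Follow the backward $f$-orbit of a point of $h^{-1}(A_g)=f(A_g)$. It stays in $A_g$ up to its first visit to the support of $h$. So the point lies in $f^{n_1+1}(N)$, or in $f^n(B(z_j,5\rho))$ for some kept $j$ and $1\le n\le n_1$. By the choice of $r$, the $r$-neighborhood of $h^{-1}(A_g)$ lies in the set
\[
R=f^{n_1}(N)\cup\bigcup_{n=1}^{n_1}\ \bigcup_{j\text{ kept}}f^n(B_j),
\]
which does not depend on the $\omega_i$. If $i$ is kept and $a_{ii}\le\tau$, then
\begin{equation}\label{area}
|R\cap B_i|\le C\rho^3+2\tau\rho^2\le\tfrac12\pi\delta^2 .
\end{equation}

\emph{Step 3: unlikely events.} Fix a net of $N$ with mesh $se^{-(L+\kappa)n_2}$ and cardinality polynomial in $1/\rho$. For a point $x'$ of the net put
\begin{align*}
E_n&=\overline B\big(g^nx',\,2kse^{-\kappa n/2}+\rho^{4/5}\big),\qquad1\le n\le n_2,\\
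\Sigma&=\{y:|g^ny-g^nx'|\le2kse^{-\kappa n/2}\text{ for }0\le n\le n_2\}.
\end{align*}
Reveal those $\omega_i$ for which $B_i$ meets some $E_n$. This can be done successively. Once $g^{n-1}x'$ is known, reveal the variable of the kept disc containing $f(g^{n-1}x')$, if there is one. This determines $g^nx'$ and $E_n$. Then reveal the variables of the other discs meeting $E_n$. The revealed variables determine $\Sigma$. Conditionally on them, the others are still independent and uniform.

Let $e$ be one of the two coordinate vectors and $J$ one of the sets of Step 1. Let $\mathcal E(x',e,J)$ be the event that every kept $i\in J$ satisfies:
\begin{itemize}
\item[(a)] $\omega_i$ is not revealed, $a_{ii}\le\tau$, and the segment $z_i+[-4\rho,4\rho]e$ meets $\Sigma$;
\item[(b)] the first point $y_i$ of $\Sigma$ on this segment satisfies $y_i+\omega_i\in R$.
\end{itemize}
Condition (a) and the points $y_i$ depend only on the revealed variables. By \eqref{area}, the event has probability at most $2^{-\rho^{-1/4}}$. There are polynomially many such events. For small $\rho$ we can therefore fix $g$ so that none occurs.

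\emph{Step 4: this map is not in $\mathcal B_{k,l}$.} Suppose it is, with $x$ and $I$ as above. Replace $I$ by the component of $x$ in $I\cap\overline B(x,s)$, which reaches the boundary circle. Let $x'$ be the nearest point of the net. By \eqref{b2}, $I\subset\Sigma$.

On $\overline B(g^nx,3ks)$, all values of $Df$ and $Dg$ are within $O(\rho^\beta)$ of $Dg(g^nx)$. By \eqref{b1}, all partial products of the matrices $Dg(g^nx)$, $0\le n<n_2$, have norm at most $\Theta$. The full product $P$ has norm at least $1/\Theta$. Change each factor by $O(\rho^\beta)$. By telescoping and induction, the partial products change by $O(n_2\Theta^2\rho^\beta)=o(1/\Theta)$. Choose the coordinate vector $e$ with $|Pe|\ge\|P\|/\sqrt2$. Every perturbed full product $P'$ then satisfies
\begin{equation}\label{prod}
|P'e|\ge\tfrac23\|P'\|,\qquad|P'e|\ge1/(2\Theta).
\end{equation}

First take as factors the averages of $Dg$ between the orbits of two points $y,y'\in\Sigma$. If $y-y'$ is parallel to $e$, then \eqref{prod} gives
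\begin{equation}\label{thin}
|y-y'|\le8\Theta ks\,e^{-\kappa n_2/2}<r .
\end{equation}

Next take the factors $Df(g^nx)$. For $y\in I$, the differences $u_n=g^ny-g^nx$ satisfy $u_{n+1}=Df(g^nx)u_n+O(\delta)$, because $s^2\le\delta$. Hence $|P'(y-x)|=O(n_2\Theta\delta)$. The vector $v=P'^*P'e/|P'e|^2$ has $\langle v,e\rangle=1$ and $|v|\le3/2$, and
\[
|\langle v,y-x\rangle|=O(n_2\Theta^2\delta)=o(\rho),\qquad y\in I.
\]
Project along $e$ onto the line $x+v^\perp$. Points of $I$ move by $o(\rho)$, so the projection of $I$ contains a segment of length $s/2$ starting at $x$. Points within $2\rho$ of the line move by at most $3\rho$.

Enlarge the radius of each $E_n$ by $10\rho$. By \eqref{b3}, the enlarged discs with $n\le n_0$ miss our segment. The diameters of the others sum to at most $s/8+o(s)$. So a subsegment of length $s/(4n_2+4)\gg\rho^{2/3}$ misses all of them. Let $J$ correspond to its middle part of length $\rho^{2/3}$, and let $i\in J$ be kept. Then $B_i$ misses every $E_n$, and $z_i+[-4\rho,4\rho]e$ contains a point $y\in I$.

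For $1\le n\le3\beta\kappa^{-1}\log(1/\rho)$, the set $f^n(B_i)$ is within $Cn\rho e^{Ln}\le\rho^{9/10}$ of $g^ny$. It thus lies in $E_n$ and misses $B_i$. Area contraction bounds the remaining terms of $a_{ii}$ by $C\rho^{3\beta}\le\tau$. This proves (a). Finally $y+\omega_i=h^{-1}(y)\in h^{-1}(A_g)$, and $|y_i-y|<r$ by \eqref{thin}. This proves (b). So $\mathcal E(x',e,J)$ occurs, a contradiction.
\end{proof}

\subsection{Recurrent continua}
In this subsection $f$ satisfies the conclusions of Lemma \ref{mild}. Both stable branches of a saddle $q$ are unbounded. Following each until it first meets $\partial\DD$ gives an arc $\gamma_q$ that divides $\DD$ into two parts.

\begin{definition}
A continuum $C\subset A$ is \emph{cut} if some $f^n(C)$, $n\ge0$, meets the basin of a sink, or meets both components of $\DD\setminus\gamma_q$ for some saddle $q$.
\end{definition}

Suppose an iterate $F$ of $f$ fixes a saddle $q$ and has positive eigenvalues there. We use Hartman--Grobman coordinates on a box around $q$ in which $F(u,v)=(2u,v/2)$. Let $C\subset A$ be a nontrivial continuum containing $q$. By Lemma \ref{mild}(ii), a small nontrivial subcontinuum through $q$ is not contained in $\{u=0\}$. Its projection to the $u$-axis is a nontrivial interval. Consequently, for one unstable branch $\Gamma$ of $q$,
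\begin{equation}\label{incl}
{\rm dist}(y,F^n(C))\to0\quad\text{for every }y\in\Gamma.
\end{equation}

We recall the facts on prime ends that we need \cite{Ma,Pom}. Let $K$ be a nontrivial nonseparating plane continuum, and let $U=S^2\setminus K$. Adding the circle of prime ends makes $U$ a closed disc, in which arcs of small spherical diameter have small diameter. An orientation-preserving homeomorphism that preserves $K$ extends to this disc. An arc in $U$ landing at a point of $K$ determines a prime end. Two such arcs determine the same one exactly when they land at the same point and can be joined in $U$ within every neighborhood of it. The principal points of a prime end are the limits of chains of crosscuts defining it. They form a continuum. If this is one point, the prime end is determined by an arc landing there.

The use of area contraction to control fixed prime ends, in Step 1 below, goes back to Cartwright and Littlewood \cite{CL}; see also \cite{AY}. Related statements for mildly dissipative maps appear in \cite{CPT}.

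\begin{lem}\label{per}
Every nontrivial continuum $K\subset A$ that is invariant under an iterate $F$ of $f$ is cut.
\end{lem}
\begin{proof}
Suppose $K$ is not cut. The fixed points of $F$ in $K$ are then finitely many saddles. For each of them, $K$ lies in the closure of one side of $\gamma_q$. By \eqref{incl} applied to $F^2$, it contains the unstable branch $\Gamma_q$ on that side. Hence $F$ preserves this branch and has positive eigenvalues at $q$. Choose coordinates so that $K$ lies locally in $\{u\ge0\}$. The negative $u$-axis then determines a fixed prime end $e_q$ of $U=S^2\setminus K$.

We claim that $K\cap W^s(p)=\{p\}$ for each fixed $p\in K$. Otherwise $K$ contains a point $z\ne p$ of the local stable axis. The horizontal segment reaching $z$ from the left determines a prime end $\hat z$, which is not fixed. The circle map has a fixed point, so $F^{-n}\hat z$ converges monotonically to a fixed prime end $e$.

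\emph{Step 1: $e$ is determined by an arc landing at a fixed point.} Suppose a principal point of $e$ is not fixed. Take a chain of crosscuts $c_j$ converging to it, and let $U_j\subset\DD$ be the regions they cut off. For large $j$, the closures of $c_j$ and $F(c_j)$ are disjoint. Both $U_j$ and $F(U_j)$ are bounded and define neighborhoods of $e$, so one contains the other. Area contraction forces $F(U_j)\subset U_j$. Since $F^{-n}\hat z\to e$, the prime end $\hat z$ lies in the closure of every $U_j$. Then $\hat z=e$, which is false.

So the principal set is a continuum of fixed points, hence a single fixed point $q$. Let $\lambda$ be an arc landing at $q$ and determining $e$.

\emph{Step 2: $e=e_q$.} Suppose not. Then, in some neighborhood of $q$, no path in $U$ joins $\lambda$ to $\{u\le0\}$. Since $\Gamma_q\subset K$, the end of $\lambda$ lies in one open quadrant, say $\{u,v>0\}$. The arc $F(\lambda)$ also determines $e$. So, arbitrarily near $q$, there are points $y\in\lambda$ and paths $\zeta_y$ from $y$ to $F(y)$ that lie in $U$ and in this quadrant.

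Fix one such path, and let $a>0$ be the minimum of $uv$ on it. Suppose $K$ contains a point $x$ of the quadrant, in the box, with $uv<a$. Choose $\zeta_{y'}$ so near $q$ that $uv$ is smaller on it than at $x$. The paths $\zeta_y,\zeta_{y'}$ and the arcs of $\lambda,F(\lambda)$ between their endpoints form a loop $\zeta$ in $U$. In the linear model, the inner sides cancel in $\sum_{|n|\le j}F^n\zeta$. For large $j$ the remaining loop winds once around $x$. Hence $\zeta$ has nonzero winding number around some linear iterate of $x$. That iterate lies in the box, so it is a true iterate and belongs to $K$. But $K$ is connected, misses $\zeta$, and contains $q$, around which $\zeta$ does not wind. This is impossible.

Thus $K$ misses $\{u,v>0,\ uv<a\}$ in the box. By Lemma \ref{mild}(ii), the positive $v$-axis has points outside $K$ arbitrarily near $q$. Horizontal segments through them join $\lambda$ to $\{u<0\}$ in $U$. This contradiction proves $e=e_q$.

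\emph{Step 3: the two sides of $e_q$.} They correspond to the upper and lower sides of the negative $u$-axis. Suppose $F^{-n}\hat z$ approaches $e_q$ from the upper side. If $K$ contained a point $z'$ of the positive $v$-axis, its left access would give a forward orbit $F^n\hat z'$ tending to $e_q$ from that side. A circle homeomorphism cannot have both orbits. So $K$ misses the positive $v$-axis.

It follows that $K$ misses $\{u\ge0,\ v>0,\ uv<a\}$ in the box, for some $a>0$. Otherwise backward iterates of points of $K$ would accumulate on that axis. Therefore every prime end near $e_q$ on the upper side is determined by a vertical segment landing on $\Gamma_q$. In particular $z\in\Gamma_q$. By Lemma \ref{mild}(i), the curve $\Gamma_q\subset K$ crosses $\gamma_p$ at $z$. So $K$ is cut, and this contradiction proves the claim.

\emph{Step 4: conclusion.} By the claim and the same use of backward iterates, $K$ coincides near each fixed point $q\in K$ with an initial segment of $\{q\}\cup\Gamma_q$. The Cartwright--Littlewood theorem \cite{CL} says that an orientation-preserving homeomorphism of the plane has a fixed point in every invariant nonseparating continuum. By \eqref{full}, it gives a fixed point $p\in K$. It also gives a fixed point $q$ in the accumulation set of the ray $\Gamma_p$, which is an invariant continuum in $K$. Points arbitrarily far along $\Gamma_p$ then lie on an initial segment of $\Gamma_q$. This is impossible, since unstable manifolds are injectively immersed and pairwise disjoint.
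\end{proof}

The map $f$ acts continuously on the compact space of subcontinua of $A$, with the Hausdorff metric.

\begin{lem}\label{rec}
For every invariant probability measure $m$ on this space, $m$-almost every nontrivial continuum is cut.
\end{lem}
\begin{proof}
Otherwise there is an ergodic $m$ carried by nontrivial continua that are not cut. Almost every $C$ is recurrent under every power of $f$, and so are its iterates. Such a $C$ cannot meet the stable manifold of a saddle $q$. If it did, recurrence would give $q\in C$. By \eqref{incl} and recurrence again, $C$ would contain the closure of an unstable branch, which is cut by Lemma \ref{per}.

Lift $m$ to an ergodic measure on the compact space of pairs $(x,C)$ with $x\in C$. By the preceding paragraph, the law of $x$ is nonatomic. Restrict to a set of pairs of positive measure with $x$ in a small part of a Pesin block. In suitable linear coordinates, the curves $W^s_{loc}(x)$ are then graphs crossing a fixed rectangle $Q$ from bottom to top, with $x\in{\rm int}\,Q$.

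The component of $x$ in $C\cap Q$ is nontrivial. By Lemma \ref{mild}(iii), it is not contained in $W^s_{loc}(x)$. After restricting again, it reaches a horizontal distance $d>0$ from this curve, always on the same side, say the right. After one more restriction, all the graphs are within $d$ of each other.

By Poincar\'e recurrence this set contains a typical pair $(x,C)$ and an iterate $(f^nx,f^nC)$ with $n\ge1$. Either their stable curves meet, or the continuum belonging to the left curve meets the right curve. In both cases $C$ and $f^nC$ are joined by a compact arc $\ell$, possibly a point, in the stable manifold of $x$ or of $f^nx$. We have $\diam f^j\ell\to0$, and $\ell$ meets no stable manifold of a periodic point.

The sets $Y_k=\bigcup_{j\ge k}f^{jn}(C\cup\ell)$ are connected. So $K=\bigcap_k\overline{Y_k}$ is an $f^n$-invariant continuum in $A$. It contains $C$ by recurrence, and it is cut by Lemma \ref{per}. If an iterate of $K$ meets the basin of a sink, so does an iterate of $C$. Otherwise some $f^iK$ meets both sides of some $\gamma_q$. For large $k$, the connected set $f^iY_k\subset\DD$ then meets $\gamma_q$. The iterates of $\ell$ do not, so an iterate of $C$ does. Both possibilities have been excluded.
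\end{proof}

\subsection{Proof of Theorem \ref{det}}
\emph{Step 1: aperiodic sets have small components.} Let $f$ be as in Lemma \ref{mild} and let $\delta>0$. We claim that $f$ has a $C^1$ neighborhood in which every map $g$ has the following property. If $\Lambda$ is a compact invariant set without periodic points, and $\Lambda_x$ is the component of $x$ in $\Lambda$, then
\begin{equation}\label{small}
\int\diam\Lambda_x\,\nu(dx)<\delta\quad\text{for every invariant probability measure $\nu$ on }\Lambda .
\end{equation}
Otherwise there are counterexamples $(g_n,\Lambda_n,\nu_n)$ with $g_n\to f$. Let $m_n$ be the law of the component of $x$ under $\nu_n$. It is a $g_n$-invariant measure on the subcontinua of $N$. Along a subsequence, $m_n$ converges to an $f$-invariant measure $m$ on the subcontinua of $A_f$, with $\int\diam C\,m(dC)\ge\delta$.

By Lemma \ref{rec}, the support of $m$ contains a cut continuum $C$. Sinks persist under $C^1$ perturbation, as do compact parts of their basins and of stable manifolds of saddles. In particular, suppose two points of $A_f$ are separated by $\gamma_q$. For $g$ near $f$, every continuum in $N$ passing near both points meets the stable manifold of the continuation of $q$. So $C$ has a neighborhood $O$ such that, for large $n$, every continuum in $O$ meets the stable manifold of a periodic point of $g_n$. For large $n$ we also have $m_n(O)>0$. The closed invariant set $\Lambda_n$ then contains a periodic point, a contradiction.

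Thus \eqref{small} holds on an open dense subset of $\cM$, for each $\delta$. For a generic map in $\cM$, every aperiodic compact invariant set therefore has $\Lambda_x=\{x\}$ almost everywhere, for each of its invariant measures.

\emph{Step 2: aperiodic quasi-attractors.} Let $\Lambda$ be an aperiodic quasi-attractor of such a map. We use the classical description of its components; compare \cite{HH}. A trapping region containing $\Lambda$ has finitely many components that meet $\Lambda$, and each is mapped into one of them. A cycle of these components is itself a trapping region, so it contains $\Lambda$. They are therefore permuted cyclically.

A nested sequence of trapping regions shrinking to $\Lambda$ now gives a factor map onto an odometer or a finite cycle. Its fibers are the components of $\Lambda$. Each invariant measure projects to Haar measure, and by Step 1 almost every fiber is a point. So the invariant measure is unique and the factor map is a measurable isomorphism. The factor is infinite, because $\Lambda$ has no periodic point.

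\emph{Step 3: quasi-attractors with a periodic point.} We use three published results.
\begin{itemize}
\item For a $C^1$-generic diffeomorphism of a closed manifold, a chain recurrence class containing a periodic point is its homoclinic class \cite{BC}.
\item For a $C^1$-generic diffeomorphism of a closed surface, a Lyapunov stable homoclinic class containing a periodic orbit of Jacobian less than one is a hyperbolic attractor \cite{Po}.
\item A hyperbolic attractor in $S^2$ other than a sink separates $S^2$ \cite{Pl}.
\end{itemize}
Choose a compact smooth domain $N_1$ with $f_0(N)\subset{\rm int}\,N_1$ and $N_1\subset{\rm int}\,N$. For maps near $f_0$, the quasi-attractors depend only on the restriction to $N_1$. This restriction extends to a diffeomorphism of $S^2$. Near these maps, restriction from $\cM$ or from ${\rm Diff}^1(S^2)$ to $C^1(N_1,\RR^2)$ is a continuous open map between Polish spaces. It therefore sends residual sets to residual subsets of its image.

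By the three results and \eqref{full}, a quasi-attractor with a periodic point is generically a sink. Together with Step 2, this proves the conclusion of the theorem for a residual set of maps near $f_0|_{N_1}$.

\emph{Step 4: from maps to drifts.} The map $b\mapsto f_b|_{N_1}$ is continuous. We must show that it pulls open dense sets back to dense sets. It suffices to show that, for smooth $b$, every smooth map sufficiently $C^1$-close to $f_b|_{N_1}$ comes from a drift close to $b$.

Write such a map as $f_b\circ h$ on $N_1$, where $h$ is a smooth diffeomorphism, $C^1$-close to the identity and supported in $N$. Let $\Psi_t$ be the flow of \eqref{ode} from time $0$. Fix a smooth $\chi$ on $[0,1]$, equal to $0$ near $0$ and to $1$ near $1$. In case (N) put
\[
\Psi'_t=(1-\chi(t))\Psi_t+\chi(t)\,\Psi_t\circ h.
\]
In case (O) use this formula for the first coordinate, and take its time derivative as the second coordinate.

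The maps $\Psi'_t$ and their first two time derivatives are $C^1$-close in $x$ to those of $\Psi_t$. So the $\Psi'_t$ are diffeomorphisms, and $b'=\partial_t\Psi'_t\circ(\Psi'_t)^{-1}$ is $C^1$-close to $b$. It has the required form. It equals $b$ for $t$ near $0$ and $1$, and also on $\{H\ge H_0\}$. Hence $b'\in\cX$, and $f_{b'}=f_b\circ h$.\qed

\section{Applications}
The convergence in Theorem \ref{main} is joint in the drift and the noise level. It therefore gives information on open sets of drifts, and so on smooth equations.

\begin{prop}
Suppose that Assumption {\rm\ref{ass}} holds.

{\rm(i)} For each $\delta>0$ there is an open dense set of $b\in\cX$ for which the set of limiting measures of $\mu_b^\eps$ has Prokhorov diameter less than $\delta$.

{\rm(ii)} If $Z_b$ is a sink, then for every $b'$ near $b$, the measures $\mu_{b'}^\eps$ converge to the uniform measure on the continuation of this sink.
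\end{prop}
\begin{proof}
By Theorem \ref{main}, the bound in (i) holds near every point of a residual set. In (ii), upper semicontinuity places the invariant set $Z_{b'}$ in a small neighborhood of the sink. The only nonempty compact invariant set there is the continuation.
\end{proof}

\begin{example}
Let $k>0$, and let $p$ be smooth with period one. Consider the forced Duffing equation
\[
\ddot x+k\dot x+x^3-x=p(t)+\sqrt\eps\,\dot B .
\]
It is of type (O), with divergence $-k$. Write $y=\dot x$ and put
\[
G=2+\frac{y^2}2+\frac{x^4}4-\frac{x^2}2+\frac k2xy+\frac{k^2}4x^2\ge1.
\]
Along the unperturbed equation,
\[
\dot G=-\frac k2(y^2+x^4-x^2)+p(t)\Big(y+\frac k2x\Big),
\]
which is at most $-cG$ outside a compact set. For $H=\log G$, both $\partial_yH$ and $\partial_y^2H$ tend to zero at infinity. So Assumption \ref{ass} holds for all large $H_0$. Whatever the damping and the forcing, the zero-noise limit exists after a generic $C^1$-small change of the force supported in $\{H\le H_0\}$.
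\end{example}

\begin{example}
Add a smooth voltage $p(t)$ of period one to the diode circuit of \cite[Section 4.2]{JWZZ}:
\[
L\,di=(E+p(t)-Ri-v)\,dt+\sqrt\eps\,\sigma_0(v,i)\,dB,\qquad C\,dv=\big(i-(v-E)^3+(v-E)\big)dt .
\]
Here $L,C,R>0$ are the circuit constants, and $\sigma_0$ is smooth, positive and bounded. In the coordinates $(v,\dot v)$ the system is of type (O). Its divergence is at most $1/C-R/L$, which is negative when $CR/L>1$. The function $G=1+Li^2+Cv^2$ satisfies $\dot G\le-cG$ outside a compact set, and $H=\log G$ satisfies \eqref{lya} as before. For $CR/L>1$, Theorem \ref{main} thus gives a single ergodic zero-noise limit for generic perturbations of this second-order equation, with no knowledge of its phase portrait.
\end{example}

\end{document}
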